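\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\depth{\operatorname{depth}}
\def\dstab{\operatorname{dstab}}
\def\sdstab{\operatorname{sdstab}}
\def\supp{\operatorname{supp}}
\def\lk{\operatorname{lk}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\kk{{\Bbbk}}
\def\a{{\mathbf a}}
\def\e{{\mathbf e}}
\def\mm{{\mathfrak m}}
\def\tH{\widetilde H}
\def\D{\Delta}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cU{{\mathcal U}}

\begin{document}

\title[Depth stability of symbolic powers of edge ideals]
{The index of depth stability\\ of symbolic powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
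Lam, Trung and Trung computed the index of depth stability of the edge ideal $I$ of a graph. For bipartite graphs, their formula is a statement on the symbolic powers $I^{(t)}$. We extend it to the symbolic powers of the edge ideal of an arbitrary graph. The new formula involves the homology of complexes of weighted vertex covers. It is purely combinatorial if every component has a dominating connected induced bipartite subgraph. Our method also proves Muta's conjecture that $\depth R/I^{(t)}\ge\depth R/I^t$ for all $t$. On the other hand, we show that $\depth R/I^{(t)}$ can increase by an arbitrarily large factor from one exponent to the next. This answers a question of Kimura, Terai and Yassemi and of Nguyen and Trung.
\end{abstract}

\maketitle

Let $G$ be a simple graph without isolated vertices on a finite set $V$, and let $I$ be its edge ideal in the polynomial ring $R=\kk[x_v|\ v\in V]$ over a field $\kk$. The symbolic power $I^{(t)}$ is the intersection of the $t$-th powers of the minimal primes of $I$. The function $\depth R/I^{(t)}$ is eventually equal to its minimum \cite{HKTT}. We write $\sdstab(I)$ for the least exponent from which on it is constant, and $\dstab(I)$ for the corresponding index of $\depth R/I^t$.

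Ordinary powers are now well understood. Lam, Trung and Trung \cite{LTT} found a formula for $\dstab(I)$ for all graphs. Their main theorem concerns a connected bipartite graph $G$ and says that $\dstab(I)=s(G)+1$. Here $s(G)=0$ if $G$ is complete bipartite. Otherwise $s(G)$ is the least value of $\mu(G_U)$ over the dominating connected induced subgraphs $G_U$. For a connected graph $H$,
$$\mu(H)=(\varphi(H)+|V(H)|-1)/2,$$
where $\varphi(H)$ is the least number of even ears in a generalized ear decomposition. We extend $\mu$ additively to disconnected graphs.

Very recently, Wang and Lu computed the whole depth function. Let $c(H)$ and $b(H)$ be the numbers of components and of bipartite components of $H$. Let $N(U)$ be the set of vertices with a neighbor in $U\subseteq V$, and put
$$J_U=I+(x_v|\ v\in N(U)),\qquad \delta(U)=\depth R/J_U.$$
Thus $\delta(U)$ is the depth of the edge ideal quotient of $G-N(U)$. Call $U$ {\it admissible} if $G_U$ has no isolated vertices; the empty set is admissible. Then \cite[Theorem 1.1]{WL} reads
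\begin{equation}\label{WLformula}
\depth R/I^t=\min\{b(G_U)+\delta(U)|\ U\text{ admissible},\ \mu(G_U)<t\}.
\end{equation}
In particular, this function is non-increasing.

For bipartite graphs we have $I^t=I^{(t)}$ \cite{SVV}, so these results describe symbolic powers as well. Much less is known for other graphs. Hien, Lam and Trung \cite{HLT} characterized the connected graphs for which $\depth R/I^{(t)}$ reaches $1$. They showed that this value then persists and bounded the exponent at which it appears. Minh, Trung and Vu \cite{MTV} studied the limit value, and Muta and Terai \cite{MT} disproved their conjectural formula for it. Two further problems are recorded as open in \cite{MT}.
\begin{itemize}
\item Is $\depth R/I^{(t)}$ non-increasing? This was asked in \cite[Problem 1.2]{KTY} and \cite[Question 2.9]{NT}. The answer is positive if $G$ has a leaf or two adjacent vertices of degree $2$ \cite{KTY,MT}.
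\item Is $\depth R/I^{(t)}\ge\depth R/I^t$? This is \cite[Conjecture 1.6]{Mu}. It is known for $t\le3$ \cite{Mu} and for graphs whose components are unicyclic or bipartite \cite{MT}.
\end{itemize}

In this paper we determine $\sdstab(I)$ for every graph and settle both problems. For a graph $H$ with positive integral vertex weights $\a$, let $K(H,\a,m)$ be the simplicial complex generated by the vertex covers of weight at most $m$. We replace $\mu$ by the sequence of invariants
$$\mu_j(H):=\min\{m|\ \tH_{j-1}(K(H,\a,m);\kk)\ne0\text{ for some }\a\},\quad j\ge0,$$
where $\min\emptyset=\infty$. If $H$ is connected bipartite with an edge, then $\mu_1(H)=\mu(H)$. Among the pairs $(j,U)$ with $U$ admissible and $\mu_j(G_U)<\infty$, let $d(G)$ be the least value of $j+\delta(U)$. Let $\sigma(G)$ be the least value of $\mu_j(G_U)$ among the pairs attaining $d(G)$.

\medskip
\noindent{\bf Theorem \ref{main}.}
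For all $t\ge1$ we have $\depth R/I^{(t)}\ge d(G)$, with equality if and only if $t>\sigma(G)$. In particular,
$$\sdstab(I)=\sigma(G)+1.$$

The homology can be eliminated for a large class of graphs. For a connected graph $G$, put $s'(G)=0$ if the complement of $G$ is disconnected. Otherwise let $s'(G)$ be the least value of $\mu(G_U)$ over the dominating connected induced {\it bipartite} subgraphs $G_U$, or $\infty$ if there is none. If $G$ is bipartite, then $s'(G)=s(G)$. So the following result contains the main theorem of \cite{LTT}.

\medskip
\noindent{\bf Theorem \ref{explicit}.}
Let $G_1,\dots,G_c$ be the components of $G$. Then $\depth R/I^{(t)}\ge c$, with equality if and only if $t>s'(G_1)+\cdots+s'(G_c)$. If this sum is finite, then
$$\sdstab(I)=s'(G_1)+\cdots+s'(G_c)+1.$$

The combinatorial key is the inequality $\mu_j(H)\ge\mu(H)$ for all $j$. It gives a lower bound at every exponent, which \eqref{WLformula} turns into Muta's conjecture. This is our only use of \eqref{WLformula}.

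\medskip
\noindent{\bf Theorem \ref{comparison}.}
For every graph and every $t\ge1$,
$$\depth R/I^{(t)}\ge\depth R/I^t.$$

Our approach computes $\min_{s\le t}\depth R/I^{(s)}$ for all $t$. In view of \eqref{WLformula}, one would expect this to be $\depth R/I^{(t)}$ itself. That is false.

\medskip
\noindent{\bf Theorem \ref{increase}.}
For every integer $\lambda\ge1$ there are a connected graph $G$ and an exponent $t$ such that, over every field,
$$\depth R/I^{(t+1)}>\lambda\cdot\depth R/I^{(t)}.$$

There are four sections. Section 1 relates the symbolic depth to the complexes $K(H,\a,m)$. Section 2 compares $\mu_j$ with $\mu$. Section 3 contains the formulas for $\sdstab(I)$ and the comparison with ordinary powers. Section 4 is devoted to Theorem \ref{increase}. We refer to \cite{LP} for matching theory and to \cite{MS} for monomial ideals.

%%%%%%%%%%%%%%%%%%%%%%

\section{Symbolic depth and complexes of vertex covers}

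The aim of this section is a formula for the least depth among the first $t$ symbolic powers. We begin with some conventions.

Homology has coefficients in $\kk$. The void complex is acyclic, whereas $\tH_{-1}(\{\emptyset\})=\kk$. The link and the deletion of a vertex $v$ of a complex $K$ are related by the exact sequence
\begin{equation}\label{dellink}
\tH_i(\lk v)\to\tH_i(K-v)\to\tH_i(K)\to\tH_{i-1}(\lk v).
\end{equation}
If a family $\cU$ of sets is the difference of two simplicial complexes, $H_i(\cU)$ denotes the relative homology, with a set $Y$ placed in degree $|Y|$. An order-preserving map from $\cU$ to a poset filters the chain complex of $\cU$. Hence $H_i(\cU)=0$ if $H_i$ vanishes on all fibers of the map. Moreover, $\cU$ is acyclic if it is invariant under adding and removing some fixed element.

For $\a\in\NN^V$ and $W\subseteq V$ put $\a(W)=\sum_{v\in W}a_v$. Let $\D(\a,m)$ be the complex generated by the maximal independent sets $F$ of $G$ with $\a(V\setminus F)\le m$. This is the degree complex of $I^{(m+1)}$ in degree $\a$. Takayama's formula \cite{Ta} and Hochster's formula give
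\begin{equation}\label{takayama}
\begin{aligned}
\depth R/I^{(m+1)}&=\min\{|F|+i+1|\ \a\in\NN^V,\ \tH_i(\lk_{\D(\a,m)}F)\ne0\}\\
&=\min_\a\depth\kk[\D(\a,m)].
\end{aligned}
\end{equation}

The complexes $K(H,\a,m)$ are analogues of the complexes defined by matching numbers in \cite[Section 3]{WL}. They enter through the following resolution. For the graph without vertices, note that $\mu_0=0$.

\begin{Lemma}\label{resolution}
Let $U=\supp(\a)$ and assume that $\D=\D(\a,m)$ is not void. For $X\subseteq U$ put
$$\beta_{j,X}=\dim\tH_{j-1}\big(K(G_X,\a|_X,m-\a(U\setminus X))\big).$$
There is a finite exact sequence
$$0\to\kk[\D]\to C^0\to C^1\to\cdots,\qquad C^j=\bigoplus_{X\subseteq U}(R/J_X)^{\beta_{j,X}},$$
in which each summand $R/J_X$ is mapped into the summands $R/J_{X'}$ with $X'\supsetneq X$.
\end{Lemma}

\begin{proof}
Let $L$ be the ideal generated by the monomials $x^S=\prod_{v\in S}x_v$, where $S\subseteq U$ is independent and $\a(U\setminus S)\le m$. A set $F$ lies in $\D$ if and only if $F$ is independent and $x^{U\setminus N(F)}\in L$. Moreover,
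$$\{Y\subseteq X|\ x^{X\setminus Y}\in L\}=K(G_X,\a|_X,m-\a(U\setminus X)).$$
So the $\beta_{j,X}$ are the multigraded Betti numbers of $L$ \cite[Theorem 1.34]{MS}.

Take a minimal multigraded free resolution of $L$ and replace every basis element of degree $X$ by $R/J_X$. Transpose the scalar matrices of the differentials, using the natural surjections $R/J_X\to R/J_{X'}$ for $X\subset X'$. This defines $C^\bullet$. The last assertion follows from minimality.

Consider a multidegree with support $F$. There $R/J_X$ is nonzero if and only if $F$ is independent and $X\subseteq U\setminus N(F)$. For independent $F$, this component of $C^\bullet$ is therefore dual to the component of the resolution in degree $U\setminus N(F)$. Its cohomology is $\kk$ in position $0$ if $F\in\D$, and is zero otherwise. Hence the natural map $\kk[\D]\to C^0$ completes the exact sequence.
\end{proof}

\begin{Theorem}\label{running}
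For every $t\ge1$,
$$\min_{s\le t}\depth R/I^{(s)}=\min\{j+\delta(U)|\ U\text{ admissible},\ \mu_j(G_U)<t\}.$$
\end{Theorem}

\begin{proof}
Let $d$ be the minimum of $j+\delta(X)$ over all pairs with $\mu_j(G_X)<t$, admissible or not. By Lemma \ref{resolution} and the depth lemma, $\depth\kk[\D(\a,m)]\ge d$ for $m<t$. By \eqref{takayama}, the left side is at least $d$.

Choose a pair $(j,U)$ attaining $d$ with $U$ minimal under inclusion. Suppose that $v$ is isolated in $G_U$. The deletion and the link of $v$ in $K(G_U,\a,m)$ are $K(G_{U-v},\a,m)$ and $K(G_{U-v},\a,m-a_v)$. By \eqref{dellink}, one of $\mu_j(G_{U-v})$ and $\mu_{j-1}(G_{U-v})$ is less than $t$. Since $J_U=J_{U-v}:x_v$, we also have $\delta(U-v)\le\delta(U)$. This contradicts the choice of $U$. So $U$ is admissible, and the right side equals $d$.

Put $m=\mu_j(G_U)$ and take $\a$ with support $U$ such that $\beta_{j,U}\ne0$ in Lemma \ref{resolution}. The summands $R/J_U$ form a subcomplex of $C^\bullet$ with zero differential. Every other summand $R/J_X$ of $C^i$ satisfies $i+\delta(X)>d$ by the minimality of $U$. So the local hypercohomology of the quotient complex, with respect to the maximal homogeneous ideal $\mm$, vanishes in degrees $\le d$. It follows that $H_\mm^{\delta(U)}(R/J_U)\ne0$ embeds into $H^d_\mm(\kk[\D(\a,m)])$. Thus $\depth R/I^{(m+1)}\le d$.
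\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{Vertex covers and ear decompositions}

In this section we bound $\mu_j(H)$ from below by $\mu(H)$.

For an even set $T$ of vertices of a connected graph $H$, a {\it $T$-join} is a set of edges whose vertices of odd degree are exactly those of $T$. By Frank's theorem \cite{Fr}, $\mu(H)$ is the maximum over $T$ of the least size of a $T$-join; see \cite[Section 2.2]{WL} for the passage to generalized ears. In particular, adding edges does not increase $\mu(H)$. Recall that a graph is {\it factor-critical} if deleting any vertex leaves a graph with a perfect matching. We need the following standard facts.
\begin{itemize}
\item[(M1)] If $H^*$ arises from $H$ by contracting the connected parts $Q$ of a partition of $V(H)$, then $\mu(H)\le\mu(H^*)+\sum_Q\mu(H_Q)$. Indeed, lift a join of $H^*$ and correct the parities inside the parts.
\item[(M2)] A factor-critical graph on $2r+1$ vertices has $\varphi=0$ \cite[Theorem 5.5.1]{LP}, hence $\mu=r$. If $r\ge1$, all its vertex covers have at least $r+1$ elements.
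\item[(M3)] Consider a bipartite graph without isolated vertices whose sides have $r$ elements each. Suppose that every nonempty proper subset of one side has more neighbors than elements. Then the graph is connected with $\varphi=1$ \cite[Theorems 4.1.1 and 4.1.6]{LP}, hence $\mu=r$.
\item[(M4)] A connected graph which is not factor-critical has a nonempty vertex set $Z$ whose deletion leaves at least $|Z|$ components, all factor-critical \cite[Theorem 2.2.3]{Di}.
\end{itemize}

The contractions in the next proof are modelled on Frank's strong ends \cite{Fr} and on Seb\H o's decomposition \cite{Se}. The new point is that non-acyclicity forces each contraction to be paid for in every relevant cover.

\begin{Proposition}\label{level}
Let $H$ be a connected graph on $X$ with positive weights $\a$. If $K=K(H,\a,m)$ is not acyclic, then $m\ge\mu(H)$.
\end{Proposition}

\begin{proof}
We shall enlarge a proper subset $W\subset X$ step by step. Call the components of $H_W$ {\it cores}. Delete from $H$ the edges with both ends outside $W$, and call the resulting components {\it clusters}. Every cluster consists of some cores and at least one vertex outside $W$. Edges between different clusters have both ends outside $W$.

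We maintain a set $Y_0\subseteq W$ and an integer $\beta(D)$ for each core $D$. For a cluster $Q$ we put $\beta(Q)=\sum_{D\subseteq Q}(\beta(D)+1)$. These data will satisfy the following conditions.
\begin{itemize}
\item[(a)] The complex $K_0=\{Y\subseteq X\setminus W|\ Y\cup Y_0\in K\}$ is not acyclic.
\item[(b)] Every cover $C\supseteq Y_0\cap D$ of $H_D$ has $\a(C)\ge\beta(D)$. The inequality is strict if a vertex of $C$ has a neighbor outside $D$.
\item[(c)] $\mu(H_Q)\le\beta(Q)$ for every cluster $Q$.
\end{itemize}
They hold for $W=\emptyset$. Assume that they hold for $W$.

\smallskip
{\it Step 1.} Call a core $D$ {\it tight} if equality holds in (b) for some cover $C_D$. For a family $\cD$ of cores, let $N(\cD)$ be the set of their neighbors outside $W$. We claim that
$$\a(N(\cD))>|\cD|\quad\text{for every nonempty family $\cD$ of tight cores.}$$
Otherwise take a minimal counterexample $\cD$. Let $C\supseteq Y_0$ be a cover of $H$, and let $\cD'$ consist of the $D\in\cD$ with $\a(C\cap D)=\beta(D)$. By (b), $N(\cD')\subseteq C$. Replace $C\cap D$ by $C_D$ for all $D\in\cD$, and add $N(\cD)$. The result is a cover containing $Y_0$ and $C\setminus W$. The weight has changed by at most
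$$\a(N(\cD))-\a(N(\cD'))-|\cD\setminus\cD'|.$$
This is zero if $\cD'=\cD$, and is at most zero otherwise by the minimality of $\cD$. Since $H$ is connected, $N(\cD)\ne\emptyset$. Any of its vertices is a cone point of $K_0$, contrary to (a).

\smallskip
{\it Step 2.} Let $Q$ be a cluster and $C\supseteq Y_0\cap Q$ a cover of $H_Q$. Let $\cD'$ be the family of cores $D\subseteq Q$ with $\a(C\cap D)=\beta(D)$. Then $N(\cD')\subseteq C\setminus W$ and
$$\a(C)\ge\beta(Q)-|\cD'|+\a(C\setminus W).$$
By Step 1, $\a(C)\ge\beta(Q)$, and the inequality is strict if $C\not\subseteq W$.

Let $H^*$ be obtained from $H$ by contracting the clusters. Consider a factor-critical induced subgraph of $H^*$ on $2r+1$ clusters. Let $D$ be their union and put $\beta(D)=r+\sum_{Q\subseteq D}\beta(Q)$. By (M1), (M2) and (c),
\begin{equation}\label{budget}
\mu(H_D)\le\beta(D).
\end{equation}
Moreover, $D$ satisfies (b). For $r=0$ we have just proved this. For $r\ge1$, the clusters in which a cover of $H_D$ has a vertex outside $W$ form a cover of the factor-critical graph. So there are at least $r+1$ of them, and $\a(C)>\beta(D)$.

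\smallskip
{\it Step 3.} Suppose that $H^*$ is factor-critical, and take $D=X$. By (a), some cover $C\supseteq Y_0$ has weight at most $m$. Hence $m\ge\beta(X)\ge\mu(H)$, and we are done.

Otherwise apply (M4) to $H^*$. Among the components of $H^*-Z$, choose a minimal nonempty family which has no more neighbors in $Z$ than members, say $r$ members. By minimality and connectedness it has exactly $r$ neighbors, and the bipartite graph between the family and these neighbors satisfies (M3). Let $D_1,\dots,D_r\subseteq X$ correspond to the members of the family, and put $W'=W\cup D_1\cup\cdots\cup D_r$. Then $W\subsetneq W'\subsetneq X$.

The cores of $W'$ are the $D_i$ and the old cores outside them. The $D_i$ and their $r$ neighboring clusters $Q_1,\dots,Q_r$ merge into one cluster $Q'$, and the other clusters do not change. By (M1), (M3) and \eqref{budget},
$$\mu(H_{Q'})\le r+\sum_i\beta(D_i)+\sum_i\beta(Q_i)=\beta(Q').$$
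So (c) holds for $W'$. Filtering $K_0$ by $Y\mapsto Y\cap W'$, we find an extension of $Y_0$ to $W'$ for which (a) holds. Condition (b) holds by Step 2. Since $W$ cannot grow forever, the proof is complete.
\end{proof}

\begin{Theorem}\label{mu}
Let $H$ be a graph without isolated vertices.\par
{\rm (1)} If $\mu_j(H)<\infty$, then $\mu_j(H)\ge\mu(H)$ and $j\ge2c(H)-b(H)$.\par
{\rm (2)} If $H$ is bipartite, then $\mu_{c(H)}(H)=\mu(H)$.
\end{Theorem}

\begin{proof}
(1) Fix $\a$, and let $f(Y)$ be the least weight of a cover containing $Y$. Form the complex of free graded $\kk[z]$-modules with one generator for each $Y\subseteq V(H)$, of homological degree $|Y|$ and internal degree $f(Y)$, and with the homogenized simplicial differential. Its part of internal degree $m$ is the augmented chain complex of $K(H,\a,m)$. Since $f$ is additive over the components, this complex is the tensor product of the complexes of the components $H_i$.

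The homology of the $i$-th factor lies in internal degrees $\ge\mu(H_i)$ by Proposition \ref{level}. It lies in homological degrees $\ge1$ because covers of $H_i$ are nonempty. If $H_i$ is not bipartite, any two covers meet. Then $K(H_i,\a,m)$ is void or connected, and the homology lies in homological degrees $\ge2$. By the K\"unneth formula over $\kk[z]$, these lower bounds add up.

(2) By \cite[Theorems 2.6 and 3.11]{LTT}, each component $H_i$ has positive weights for which its two sides have weight $\mu(H_i)$ and all other covers are heavier. For these weights, $K(H,\a,\mu(H))$ is a join of $c(H)$ complexes, each consisting of two disjoint simplices. It is homotopy equivalent to a sphere of dimension $c(H)-1$. Now apply (1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{The main result}

Theorem \ref{running} tells us when the symbolic depth first attains its minimum. As the function need not be monotone, we still have to show that it stays there. General criteria for this kind of persistence are given in \cite{WLW}. We argue directly. The device of adding an edge to the multidegree appears in \cite{HLT}, and the polytopal complexes below are variants of the hull complex of Bayer and Sturmfels \cite[Chapter 4]{MS}.

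\begin{Proposition}\label{persist}
Let $d=\min_s\depth R/I^{(s)}$. If $\depth R/I^{(t)}=d$, then $\depth R/I^{(t+1)}=d$.
\end{Proposition}

\begin{proof}
Put $m=t-1$. By \eqref{takayama} there are $\a$ and $F$ such that the link of $F$ in $\D=\D(\a,m)$ has homology in degree $d-|F|-1$. If $F\ne\emptyset$, choose a neighbor $v$ of a vertex of $F$. Then $F$ has the same link in $\D(\a+\e_v,m+1)$, and we are done (cf.\ \cite[Section 3]{MT}). So assume that $\tH_{d-1}(\D)\ne0$. Note that $d\ge1$.

Let $P$ be the convex hull of the incidence vectors of the covers of $G$, plus the nonnegative orthant. Its vertices are the minimal covers. Let $\cC$ be the complex of bounded faces of $P$ all of whose vertices have weight at most $m$. Let $\cC_v$ be the subcomplex lying in the coordinate hyperplane $y_v=0$, and put $\cC'=\bigcup_v\cC_v$.

The complex $\cC$ and all nonempty intersections of the $\cC_v$ are contractible. To see this, perturb $\a$ slightly to a positive vector and truncate the relevant face of $P$ at level $m+1/2$. The complex in question then consists of the faces of a polytope which miss one facet, and \cite[Lemma 4.18]{MS} applies. The nerve of the $\cC_v$ is $\D$. Hence $\cC'\simeq\D$ and $H_d(\cC,\cC')\ne0$.

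Call a bounded face of $P$ {\it full} if it lies in no coordinate hyperplane. A minimal full face $\Phi$ is the set of minimizers of a positive integral weight. For this weight and its minimum value we get $\cC=\Phi$ and $\cC'=\partial\Phi$, so $\dim\Phi\ge d$ by \eqref{takayama}. Thus all full faces have dimension at least $d$. Returning to $\a$ and $m$, we see that $H_d(\cC,\cC')$ is spanned by full faces of dimension $d$. So some full face $\Phi\in\cC$ of dimension $d$ has $[\partial\Phi]\ne0$ in $\tH_{d-1}(\cC')$.

A facet $\Psi$ of $\Phi$ is not full, so $\Psi=\Phi\cap\{y_v=0\}$ for some $v$. Take a vertex $C$ of $\Phi$ outside $\Psi$. Then $v\in C$, and $v$ has a neighbor $u\notin C$ because $C$ is a minimal cover. The function $y_u+y_v$ equals $1$ on $\Psi$ and at $C$, hence on $\Phi$.

Now replace $(\a,m)$ by $(\a+\e_u+\e_v,m+1)$. Since every cover meets $\{u,v\}$, the complexes $\cC$ and $\cC'$ can only shrink. The face $\Phi$ remains in $\cC$, so $[\partial\Phi]$ remains nonzero. By \eqref{takayama}, $\depth R/I^{(t+1)}\le d$.
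\end{proof}

\begin{Theorem}\label{main}
For all $t\ge1$ we have $\depth R/I^{(t)}\ge d(G)$, with equality if and only if $t>\sigma(G)$. In particular, $\sdstab(I)=\sigma(G)+1$.
\end{Theorem}

\begin{proof}
By Theorem \ref{running}, the minimum of the symbolic depth function is $d(G)$, and it is first attained at $\sigma(G)+1$. Now apply Proposition \ref{persist}.
\end{proof}

\begin{Theorem}\label{explicit}
Let $G_1,\dots,G_c$ be the components of $G$. Then $\depth R/I^{(t)}\ge c$, with equality if and only if $t>\sum_is'(G_i)$. If this sum is finite, then $\sdstab(I)=\sum_is'(G_i)+1$.
\end{Theorem}

\begin{proof}
Let $U$ be admissible with $\mu_j(G_U)<\infty$. Put $U_i=U\cap V(G_i)$, and let $\delta_i$ be the function $\delta$ of $G_i$. By Theorem \ref{mu}(1),
$$j+\delta(U)\ge\sum_i\big(2c(G_{U_i})-b(G_{U_i})+\delta_i(U_i)\big).$$
Every summand is at least $1$. If $U_i=\emptyset$, it equals $1$ exactly when the independence complex of $G_i$ is disconnected, that is, when the complement of $G_i$ is disconnected. If $U_i\ne\emptyset$, it equals $1$ exactly when $G_{U_i}$ is connected, bipartite and dominating in $G_i$. So $d(G)\ge c$, and $j+\delta(U)=c$ forces
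$$\mu_j(G_U)\ge\mu(G_U)\ge\sum_is'(G_i).$$

Conversely, suppose that the sum is finite. Choose $U_i$ realizing $s'(G_i)$, with $U_i=\emptyset$ if $s'(G_i)=0$. Put $U=\bigcup U_i$ and $j=c(G_U)$. Then $j+\delta(U)=c$, and $\mu_j(G_U)=\sum_is'(G_i)$ by Theorem \ref{mu}(2). The assertion now follows from Theorem \ref{main}.
\end{proof}

\begin{Example}
Let $G$ be a cycle of odd length $n\ge5$. Its dominating connected induced bipartite subgraphs are the paths on $n-1$ and on $n-2$ vertices. Since $\mu$ of a path is its number of edges, $s'(G)=n-3$. Hence $\sdstab(I)=n-2$.
\end{Example}

\begin{Theorem}\label{comparison}
For every $t\ge1$,
\begin{align*}
\depth R/I^{(t)}&\ge\min\{2c(G_U)-b(G_U)+\delta(U)|\ U\text{ admissible},\ \mu(G_U)<t\}\\
&\ge\depth R/I^t.
\end{align*}
\end{Theorem}

\begin{proof}
The first inequality follows from Theorem \ref{running} and Theorem \ref{mu}(1). The second follows from \eqref{WLformula} because $2c(G_U)-b(G_U)\ge b(G_U)$.
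\end{proof}

Isolated vertices only add free variables, so the comparison of the two depths holds for all graphs with an edge.

\begin{Remark}
We have no description of $\mu_j(H)$ without homology for non-bipartite $H$. Outside the range of Theorem \ref{explicit}, we do not know whether $\sigma(G)$ can depend on the characteristic of $\kk$.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%

\section{A symbolic depth function which increases}

In this section we show that the minimum over $s\le t$ in Theorem \ref{running} cannot be dropped.

\begin{Theorem}\label{increase}
For every integer $\lambda\ge1$ there are a connected graph $G$ and an exponent $t$ such that $\depth R/I^{(t+1)}>\lambda\cdot\depth R/I^{(t)}$ over every field.
\end{Theorem}

The plan is as follows. We build a graph whose maximum independent sets carry a homology class that disappears when a few of them are lost. The graph also has many independent sets which are smaller by one. At the next exponent, a weight either loses some of the former or brings in enough of the latter to destroy the class. We make no attempt to keep the graph small.

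Fix a prime $h>200\lambda$ with $h\equiv2\pmod3$, and put $n=2h(2h-1)+1$. Cubing permutes the units modulo $h^2$, and $n$ is prime to $h$. So there are arbitrarily large multiples $k$ of $n$ with $h^2\mid10k^3-1$. We take such a $k$, sufficiently large in terms of $h$, and put
$$c=k/n,\qquad\alpha=10k^3,\qquad d=10\lambda k.$$
A complex is called {\it $d$-acyclic} if $\tH_i=0$ for all $i<d$.

Replace the vertices of a pentagon by independent sets of size $k$, called {\it parts}, and its edges by complete bipartite graphs. Let $\Gamma_1,\Gamma_2$ be disjoint copies of this graph, and let $\Omega$ be the set of their $10k$ vertices. Put
$$X=\{e_1\cup e_2|\ e_1\in E(\Gamma_1),\ e_2\in E(\Gamma_2)\}.$$
The {\it members} of $X$ are thus $25k^4$ subsets of $\Omega$ of size $4$. For $y\in\Omega$, the {\it star} $S_y=\{x\in X|\ y\in x\}$ has $\alpha$ members.

Let $W,F\subseteq\Omega$ be disjoint and $Z\subseteq X$. Consider the members of $X\setminus Z$ which avoid $W$. Let $M(W,F,Z)$ be the complex of all sets of such members whose union does not contain $\Omega\setminus(W\cup F)$.

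\begin{Lemma}\label{fragile}
{\rm (1)} $\tH_{10k-7}(M(\emptyset,\emptyset,\emptyset))\ne0$.\par
{\rm (2)} If $F\ne\emptyset$, $|Z|\le3$ and $|W|+|F|<k-12$, then $M(W,F,Z)$ is acyclic.
\end{Lemma}

\begin{proof}
We may assume that the members of $Z$ avoid $W$. If $x\in Z$ and $x\not\subseteq F$, then the deletion and the link of $x$ in $M(W,F,Z-x)$ are $M(W,F,Z)$ and $M(W,F\cup x,Z)$. Using \eqref{dellink} and induction, we reduce (2) to the case where all members of $Z$ lie in $F$ and $|W|+|F|<k$. Any other member contained in $F$ would be a cone point. So we may assume that $Z$ consists of all members contained in $F$.

Put $\Omega'=\Omega\setminus(W\cup F)$. The complex $M=M(W,F,Z)$ is the union of the simplices of members avoiding $y$, for $y\in\Omega'$. The Alexander dual of the nerve of this covering is
$$\Lambda=\{B\subseteq\Omega'|\ F\cup B\text{ contains no member of }X\setminus Z\}.$$
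Hence $\tH_i(M)\cong\tH^{|\Omega'|-i-3}(\Lambda)$.

Let $F_i=F\cap V(\Gamma_i)$, and let $\Sigma_i$ be the simplex on $\Omega'\cap V(\Gamma_i)$. Let $\Lambda_i$ be the independence complex of the graph obtained from $\Gamma_i$ by deleting $W$, $F_i$ and the neighbors of $F_i$. If $W=F=\emptyset$, then $\Lambda_i\simeq S^1$.

We claim that $\Lambda_i$ is a cone if $F_i$ is nonempty and spans at most one edge. Indeed, $F_i$ does not meet three consecutive parts. So either it meets a part and neither of the two adjacent parts, or it meets exactly two parts, which are adjacent. The remaining vertices of that part, respectively of the opposite part, are isolated after the deletion. This proves the claim.

If both $F_1$ and $F_2$ span edges, then $\Lambda=\Lambda_1*\Lambda_2$. Since $|Z|\le3$, one of them spans only one edge, and $\Lambda$ is a cone. If exactly one of them spans an edge, say $F_1$, then $\Lambda=\Sigma_1*\Lambda_2$ is a cone. If neither does, $\Lambda$ is the union of the cones $\Lambda_1*\Sigma_2$ and $\Sigma_1*\Lambda_2$, which meet in $\Lambda_1*\Lambda_2$. Then $\Lambda$ is acyclic for $F\ne\emptyset$, and $\Lambda\simeq S^4$ for $W=F=\emptyset$.
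\end{proof}

Next we define a graph $H$ on $X$. Its large independent sets other than the stars come from the shift graph. That the maximum independent sets of the shift graph are hard to hit is an observation of Alon \cite{Al}.

Split every part into $n$ pieces of size $c$, indexed by $\ZZ/n$. Choose two adjacent parts in each $\Gamma_i$, and one piece in each of these four parts. The $c^4$ members with one vertex in each piece form a {\it box}. For four fixed parts, the $n$ boxes with indices $(p,p+p_1,p+p_2,p+p_3)$, $p\in\ZZ/n$, form a {\it layer}. The $25n^3$ layers partition $X$. Members of different boxes of a layer are disjoint.

In each layer, label the boxes by ordered pairs of distinct elements of $\{1,\dots,2h\}$, so that every pair is used. Each box splits into $c^3$ families of $c$ pairwise disjoint members. Subdivide these families as evenly as possible so that every label of the layer is carried by exactly $(\alpha-1)/h^2$ subfamilies, called {\it classes}. A family is cut into at most $11n^3/h^2$ classes. So every class has at least $\ell=kh^2/(12n^4)$ and at most $k$ members.

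Two distinct members are adjacent in $H$ in the following cases:
\begin{itemize}
\item they are disjoint and lie in different layers;
\item they lie in the same class;
\item they lie in the same layer and have labels $(i,i')$ and $(i',i'')$.
\end{itemize}
Adjacent members are always disjoint, so the stars are independent. Given a layer and an $h$-subset $A\subset\{1,\dots,2h\}$, choose one member from every class whose label $(i,i')$ has $i\in A$, $i'\notin A$. This yields an independent set of size $\alpha-1$, which we call a {\it transversal}. Every member lies in a transversal.

\begin{Lemma}\label{independent}
{\rm (1)} An independent set of $H$ of size at least $\alpha-2$ lies in a star or in a layer. In the latter case its size is at most $\alpha-1$.\par
{\rm (2)} Every subset of $X$ of size less than $kh/4$ is disjoint from some transversal.
\end{Lemma}

\begin{proof}
(1) For an independent set in a layer, the first and the second entries of the labels form disjoint sets. So at most $h^2$ labels occur, and the size is at most $\alpha-1$.

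Let $S$ be independent and contained in no star and no layer. Take two members of $S$ in different layers. Every member of $S$ meets one of them, so $S$ is covered by $8$ stars. For each such star $S_y$ choose $x\in S\setminus S_y$. At most $c^3$ members of $S_y$ lie in the layer of $x$. The other members of $S\cap S_y$ meet $x$, and there are at most $4\cdot5k^2$ of them. Hence $|S|\le8(c^3+20k^2)<\alpha-2$.

(2) Suppose that $Y$ contains at most $h/2$ classes of some layer. Choose $A$ containing both entries of all their labels. Then there is a transversal for $A$ which avoids $Y$. So a set meeting all transversals has at least $25n^3(h/2)\ell\ge kh/4$ elements.
\end{proof}

We obtain $G$ from $H$ as follows. For every pair of distinct members $x,x'$, add $d+1$ new vertices adjacent only to $x$ and $x'$. Let $Q$ be the set of new vertices, so that $V=X\cup Q$. Put $m=|X|-\alpha$.

For $\a\in\NN^V$ and $S\subseteq X$ put $w(S)=\a(N(S)\cap Q)$. For an integer $m'$, let $K$ be the complex on $X$ generated by the sets $X\setminus S$, where $S$ is independent in $H$ and
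\begin{equation}\label{cost}
\a(X\setminus S)+w(S)\le m'.
\end{equation}

\begin{Lemma}\label{transfer}
Let $\D=\D(\a,m')$. The link of every nonempty face of $\D$ with at most $d$ vertices is a cone. Moreover, there are exact sequences
$$\bigoplus_{x\in X}\tH_i(\lk_Kx)\to\tH_i(\D)\to\tH_i(K)\to\bigoplus_{x\in X}\tH_{i-1}(\lk_Kx).$$
\end{Lemma}

\begin{proof}
The facets of $\D$ are maximal independent sets. If a face contains $q\in Q$, every facet containing it contains all $d+1$ vertices with the same neighborhood as $q$. If it contains $x\in X$, the same holds for the $d+1$ vertices attached to two fixed neighbors of $x$ in $H$. This proves the first assertion. It also shows that the faces with a given nonempty intersection with $X$ form an acyclic family. So $\D$ has the homology of its restriction $\D_Q$ to $Q$.

A set $F\subseteq Q$ lies in $\D$ if and only if $N(F)\in K$. Thus $\D_Q$ is the union of the simplices $\{q|\ N(q)\subseteq C\}$, where $C$ runs over the facets of $K$. Its nerve $N_2$ consists of the families of facets with at least two common vertices. It is a subcomplex of the nerve $N_1$ of $K$. The families with intersection $\{x\}$ form the difference between the simplex on the facets containing $x$ and the nerve of $\lk_Kx$. Hence $H_i(N_1,N_2)=\bigoplus_x\tH_{i-1}(\lk_Kx)$ in the usual grading. The sequence of the pair $(N_1,N_2)$ gives the result.
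\end{proof}

\begin{Proposition}\label{vanishing}
Let $m'=m+1$. For every $\a\in\NN^V$, the complex $K$ and the links of all its vertices are $d$-acyclic.
\end{Proposition}

\begin{proof}
If $x\in X$ has weight zero, then $K$ and the links of all other vertices are cones with apex $x$. So we may assume that the number $z$ of members of weight zero is at most $1$. It suffices to treat $K_Z=\lk_KZ$, where $|Z|\le1$ and $Z$ contains the member of weight zero, if there is one. In Case 3 below we also allow larger sets $Z$.

Put $D(x)=\max(a_x-1,0)$, extend $D$ additively, and let $p=D(X)$. Call an independent set $S\subseteq X\setminus Z$ {\it good} if it satisfies \eqref{cost}, which now reads
\begin{equation}\label{good}
(\alpha-|S|)+(p-D(S))+w(S)\le z+1.
\end{equation}
The faces of $K_Z$ are the subsets of $X\setminus Z$ which avoid a good set. The three summands in \eqref{good} are nonnegative. So a good set has at least $\alpha-2$ members, lies in a star or a layer, and has $w(S)\le2$.

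Let $T$ be the set of members of $X\setminus Z$ with a neighbor of positive weight in $Q$. A good set has at most $4$ members in $T$. If $|T|>4(d+1)$, any $d+1$ facets of $K_Z$ have a common vertex, and $K_Z$ is $d$-acyclic by the nerve theorem. So assume that $|T|\le4(d+1)$.

\smallskip
{\it Case 1: $p\le z$.} Every transversal avoiding $T\cup Z$ is good. Since $5(d+1)+1<kh/4$, Lemma \ref{independent}(2) shows that all subsets of $X\setminus Z$ of size $d+1$ are faces. Hence $K_Z$ is $d$-acyclic.

\smallskip
{\it Case 2: $p\ge z+2$.} A good set has $D(S)\ge\max(1,p-2)\ge p/3$. Every member lies in four stars and one layer. So the good sets lie in at most $12$ stars and $3$ layers. These do not cover $X\setminus Z$, and $K_Z$ is void or a cone.

\smallskip
{\it Case 3: $p=z+1$.} Now $S$ is good if and only if
$$|S|+D(S)-w(S)\ge\alpha.$$
We allow all $Z$ which contain the member of weight zero, if any, and satisfy $|Z\setminus\supp D|\le1$. Put $P=\supp D\setminus Z$ and $\Theta=T\cup Z\cup P$. Then $|P|\le2$, $|Z\cup P|\le3$ and $|\Theta|\le4d+7$. A good set which avoids $P$ is a whole star and avoids $\Theta$. We use induction on $|P|$.

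\smallskip
{\it Case 3a: some class lies in $\Theta$, or some good set lies in a layer.} By induction, the links in $K_Z$ of the nonempty subsets of $P$ are $d$-acyclic. By repeated use of \eqref{dellink}, it suffices to show that the deletion $K_Z-P$ is $d$-acyclic. Let $\cU$ be the family of subsets of $X\setminus(Z\cup P)$ which meet all good sets. Then $H_i(\cU)=\tH_{i-2}(K_Z-P)$, so we need $H_i(\cU)=0$ for $i\le d+1$.

For every $Y\in\cU$ there is a class $L\subseteq Y\cup\Theta$. Otherwise take a good set in a layer, and replace each of its members outside $P$ by a member of the same class outside $Y\cup\Theta$. The result would be a good set avoiding $Y$.

Call a class {\it clean} if it avoids $\Theta$. Filter $\cU$ by the following data: the intersection of $Y$ with the classes which are not clean, and the set $\cL$ of clean classes contained in $Y$. Fix a nonempty fiber. The members of a clean class are interchangeable in the good sets of their layer. So these data decide whether $Y$ meets all good sets lying in layers. They also let us choose the same $L$ throughout the fiber, and they determine $Y\cap L$. If $|\cL|>d+1$, all sets of the fiber have more than $d+1$ elements, and there is nothing to prove. Assume that $|\cL|\le d+1$.

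Let $B\subseteq\Omega$ consist of the vertices which lie in a member of $L$ and in no member of $P$. For $y\in B$, the only possible good subset of $S_y$ is $S_y$ itself. If it is good, it avoids $\Theta$ and therefore meets $Y\cap L$. At least $(\ell-8)^4$ members are contained in $B$, and they meet at least $(\ell-8)^4/k$ classes. Since $\ell$, $d$ and the bound on $|\Theta|$ are linear in $k$, we can choose members $x_1,\dots,x_{d+2}\subseteq B$ in distinct clean classes $L_1,\dots,L_{d+2}\notin\cL$. Whether $Y$ meets all good sets lying in stars does not depend on which $x_i$ it contains.

Filter further by $Y\setminus\{x_1,\dots,x_{d+2}\}$. If $L_i-x_i\not\subseteq Y$ for some $i$, the new fiber is invariant under adding and removing $x_i$, so it is acyclic. Otherwise all its sets have at least $d+2$ elements. In both cases $H_i=0$ for $i\le d+1$.

\smallskip
{\it Case 3b: no class lies in $\Theta$, and no good set lies in a layer.} Each $v\in P$ lies in a transversal whose other members avoid $\Theta$. This transversal is not good, so
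\begin{equation}\label{neutral}
D(v)\le w(\{v\})\quad\text{for all }v\in P.
\end{equation}

We claim that some star contains no good set. Suppose first that there is a member $x\in Z$, and let $y\in x$. A good set $S\subseteq S_y$ omits $x$, so $D(S)>w(S)$. By \eqref{neutral}, $P$ consists of two members $v,v'$, both in $S$. Hence $y\in v\cap v'$. Since $|v\cap v'|\le3$, this fails for some $y\in x$. Suppose next that $Z=\emptyset$. Then $z=0$ and $P=\{v\}$. By \eqref{neutral}, some $q\in Q$ of positive weight has neighborhood $\{v,x\}$ with $x\ne v$. For $y\in x\setminus v$, the star $S_y$ avoids $P$ and meets $T$, so it contains no good set. This proves the claim.

We may assume that every member of $X\setminus Z$ lies in a good set, as otherwise $K_Z$ is void or a cone. A good set meeting $T$ must meet $P$, so it lies in one of at most $8$ stars. A star containing a good set has at most $4+2$ members in $T$. Hence $|T|\le48$, and the union $E\subseteq\Omega$ of the members of $\Theta$ has at most $204$ vertices. For $y\notin E$, the star $S_y$ is good and has no other good subset. Let $E_1$ be the set of $y\in E$ for which $S_y$ contains a good set. By the claim, $E_1\ne E$.

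For $W\subseteq E_1$, let $\cU_W$ be the family of all $Y\subseteq X\setminus Z$ such that the union of $Y$ contains $\Omega\setminus E$ and, for each $y\in W$, the set $Y$ avoids some good subset of $S_y$. The non-faces of $K_Z$ form the family
$$\cU_\emptyset\setminus\bigcup_{y\in E_1}\cU_{\{y\}}.$$
The $\cU_{\{y\}}$ define subcomplexes of the chain complex of $\cU_\emptyset$, and their intersections are the $\cU_W$. By Mayer--Vietoris, it suffices to show that every $\cU_W$ is acyclic.

Filter $\cU_W$ by $Y_0=Y\cap\bigcup_{y\in W}S_y$. We have $|Y_0|\le2|W|$, since a good set omits at most two members of its star. Up to a shift, a nonempty fiber is the family of non-faces of $M(W,F,Z)$, where
$$F=\Big(E\cup\bigcup_{x\in Y_0}x\Big)\setminus W.$$
This set is nonempty, and its size is bounded independently of $k$. By Lemma \ref{fragile}(2), the fiber is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{increase}]
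Put $t=m+1$. Take $m'=m$, and let $\a$ be $1$ on $X$ and $0$ on $Q$. By Lemma \ref{independent}(1), the independent sets satisfying \eqref{cost} are exactly the stars. So $K=M(\emptyset,\emptyset,\emptyset)$ and $\lk_Kx=M(\emptyset,x,\{x\})$. Lemmas \ref{fragile} and \ref{transfer} give $\tH_{10k-7}(\D(\a,m))\ne0$. By \eqref{takayama},
$$\depth R/I^{(t)}\le10k-6.$$

Now take $m'=m+1$ and an arbitrary $\a$. By Proposition \ref{vanishing} and Lemma \ref{transfer}, $\D(\a,m+1)$ is $d$-acyclic, and the links of its nonempty faces with at most $d$ vertices are acyclic. By \eqref{takayama},
$$\depth R/I^{(t+1)}\ge d+1>10\lambda k.\qedhere$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\end{document}
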